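\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Aff}{\mathrm{Aff}(\C^n)}
\newcommand{\id}{\mathrm{id}}

\title[Meromorphic affine structures and normal forms]{Meromorphic affine structures, parallelizable webs and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

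\begin{document}

\begin{abstract}
We classify meromorphic affine structures analytically at a generic point of the polar divisor, in any dimension and with no assumption on the poles. For logarithmic structures, we obtain normal forms at every normal crossing point and complete invariants at all other points. We deduce normal forms for all singular parallelizable $d$-webs, $d\ge3$, at a generic point of the discriminant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. By a {\bf meromorphic affine structure} on $X$ we mean a meromorphic connection $\nabla$ on $T_X$ without curvature or torsion. Outside the reduced polar divisor $D$, the solutions of $\nabla dH=0$ are the {\bf affine functions}. They form a local system of rank $n+1$ containing the constants. Any $n$ of them with independent differentials make a multivalued {\bf chart} $F=(F_1,\dots,F_n)$, which determines $\nabla$ and is unique up to $\Aff$. We call the structure {\bf logarithmic}, or {\bf regular-singular}, when the linear connection $\nabla$ has this property along the smooth part of $D$ (see \cite{Del}).

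Lizarbe and Loray \cite{LL} found the local normal forms under three assumptions: $X$ is a surface, $\nabla$ is logarithmic, and the point of $D$ is generic. De Borbon \cite[Theorem 4.1]{dB}, building on \cite{dBP}, treated smooth points of $D$ in any dimension, for logarithmic structures whose residue has non-integral trace. On curves, irregular poles were classified by Buff, Ch\'eritat and Tahar \cite{BCT}.

We first remove the assumptions on the dimension and on the poles. On surfaces, the list of models is short. It involves the function
$$Z=y^\mu\bigl(x+P(1/y)\bigr)+a\log y,$$
where $P$ is a polynomial, $\mu,a\in\C$, and $a=0$ unless $\mu\in\Z$.

\begin{THM}\label{T1}
Let $\nabla$ be a meromorphic affine structure on a surface, and $p$ a generic point of $D$. If $\nabla$ is regular-singular at $p$, then in suitable holomorphic coordinates centred at $p$ it has one of the charts
\begin{enumerate}
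\item $\bigl(x,\ y^k+f(x)\bigr)$, with $k\in\Z_{\ge2}$ and $f\in\C\{x\}$,
\item $\bigl(x,\ y^\lambda+(c+bx)\log y\bigr)$, with $b=0$ unless $\lambda\in\Z_{\le0}$,
\item $\bigl(y^\lambda+c\log y,\ Z+by^\lambda\log y+\frac{bc}{2}\log^2y\bigr)$, with $b=0$ unless $\mu-\lambda\in\Z$.
\end{enumerate}
Here $\lambda,b,c\in\C$, with $c=0$ unless $\lambda\in\Z_{\le0}$, and $c\ne0$ if $\lambda=0$. Otherwise, in suitable formal coordinates, $\nabla$ has one of the charts
\begin{enumerate}\setcounter{enumi}{3}
\item $(e^Y,\ Z)$,
\item $(e^Y,\ Ze^Y)$,
\item $(e^Y,\ e^Z)$, with $\mu\in\Z$,
\item $\bigl(\exp(Z+y^{-m/2}),\ \exp(Z-y^{-m/2})\bigr)$, with $\mu\in\Z$ and $m$ odd,
\end{enumerate}
where $Y=y^{-m}+c\log y$, $m\in\Z_{>0}$ and $c\in\C$.
\end{THM}

Generic means outside a closed subset of $D$ covered by countably many local hypersurfaces of $D$; on a surface, this is a closed countable set. Formal means formal in $y$ and holomorphic along $D=\{y=0\}$.

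In dimension $n$, the charts (1)--(3) become the {\bf triangular models} of Definition \ref{D:tri}. At a generic point, the formal affine functions have exponential factors $e^{q_0}=1,e^{q_1},\dots,e^{q_n}$. We write $\deg q\in\Q_{\ge0}$ for the pole order of $q$, with $\deg0=0$.

\begin{THM}\label{T2}
Let $\nabla$ be a meromorphic affine structure in any dimension, and $p$ a generic point of $D$.
\begin{enumerate}
\item If $\nabla$ is regular-singular at $p$, it is analytically isomorphic to a triangular model.
\item In general, $\nabla$ is formally isomorphic to a structure $\nabla_0$ with chart $G+G^2/2!+G^3/3!+\cdots$. Here $G$ is a triangular model, and powers are taken for a commutative associative product on $\C^n$ invariant under the linear monodromy of $G$.
\item Structures equipped with a formal isomorphism to $\nabla_0$ are classified, up to analytic isomorphism, by their Stokes transformations. These belong to $\Aff$, and their coefficients take all values in $\C^\iota$, where
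$$\iota=\sum_{i=1}^n\sum_{j=0}^n\deg(q_i-q_j).$$
\end{enumerate}
\end{THM}

These normal forms can fail at special points, even where $D$ is smooth (Remark \ref{R:special}). For logarithmic structures, however, we can also remove genericity. The {\bf exponent} of a branch $D_i$ is $\lambda_i=1+\operatorname{tr}\operatorname{Res}_{D_i}\nabla$. We denote by $(e_a)$ the standard basis of $\C^n$.

\begin{THM}\label{T3}
Let $\nabla$ be logarithmic, and let $p$ be any point where $D$ has normal crossings, with $r\ge1$ branches. Put $I_+=\{i\le r:\lambda_i\in\Z_{>0}\}$, $I_-=\{i\le r:\lambda_i\in\Z_{\le0}\}$ and $I_0=\{r+1,\dots,n\}$. In suitable coordinates $(y_1,\dots,y_r,x_{r+1},\dots,x_n)$ centred at $p$, the structure has the chart
$$F=z+\sum_{i\in I_+}z_i\,w_i\log y_i+\sum_{i\in I_-}\ell_i(z)\,e_i\log y_i,$$
where $z=(y_1^{\lambda_1},\dots,y_r^{\lambda_r},x_{r+1},\dots,x_n)$ and
\begin{itemize}
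\item $w_i$ is a vector in the span of the $e_a$, $a\in I_-\cup I_0$,
\item $\ell_i$ is an affine function of the $z_a$, $a\in I_+\cup I_0$, and $\ell_i(0)\ne0$ if $\lambda_i=0$,
\item $d\ell_i(w_j)=0$ for all $i\in I_-$ and $j\in I_+$.
\end{itemize}
Conversely, every such chart defines a logarithmic structure.
\end{THM}

For $n=2$ and $r=1$, these are the models of \cite[Theorems 3.4 and 3.10]{LL}, which therefore hold at every smooth point. For $r=1$ and $\lambda_1\notin\Z$, this is de Borbon's theorem.

Other singularities of $D$ carry many more structures, for instance the Dunkl connections of \cite{CHL}. Each branch with integral exponent singles out some affine functions: those which tend to zero along it if $\lambda_i>0$, and those which stay bounded (in sectors) if $\lambda_i\le0$. The {\bf decorated monodromy} is the local system of affine functions, together with the section $1$ and these subspaces. When no exponent is an integer, it is just the conjugacy class of the monodromy representation in $\Aff$.

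\begin{THM}\label{T4}
Let $D\subset(\C^n,0)$ be a germ of reduced hypersurface which is not a product $D_0\times(\C,0)$, for instance any singular plane curve. Two logarithmic affine structures with polar divisor $D$ are analytically isomorphic if, and only if, they have the same exponents and the same decorated monodromy, up to an automorphism of $(\C^n,D,0)$.
\end{THM}

Products require one more condition, given in Theorem \ref{T:torelli}. We do not determine which decorated monodromies occur when $D$ does not have normal crossings.

A singular parallelizable $d$-web on a surface, $d\ge3$, carries a meromorphic affine structure with poles in its discriminant. Normal forms are given in \cite{LL} when this structure is logarithmic, and the general case is left open there.

\begin{THM}\label{T5}
At a generic point of its discriminant, every singular parallelizable $d$-web, $d\ge3$, consists in suitable holomorphic coordinates of members of one of the following pencils, with parameter $t\in\mathbb P^1$:
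\begin{enumerate}
\item $(f(x)+t)\,dx+y^{k-1}dy=0$, with $k\in\Z_{\ge2}$ and $f\in\C\{x\}$,
\item $dx+\bigl(\frac{\alpha}{y}x+B(y)+ty^\nu U(y)\bigr)dy=0$, where either $U=1$, or $U=1+y^k$ and $k=-1-\alpha-\nu\in\Z_{>0}$,
\item $dx+\bigl((\frac{\alpha}{y}-\frac{m}{y^{m+1}})x+B(y)+ty^\nu U(y)\bigr)dy=0$, where $m\in\Z_{>0}$ and $U$ is a polynomial with $U(0)=1$.
\end{enumerate}
Here $\alpha\in\C$, $\nu\in\Q$, and $B$ is a Laurent polynomial. All these pencils are parallelizable.
\end{THM}

We work with charts throughout, instead of the Riccati foliations used in \cite{LL}. Section \ref{S2} contains three lemmas on changes of coordinates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3} for regular-singular structures, and in Section \ref{S4} for irregular ones. Section \ref{S5} deals with non-generic points, and Section \ref{S6} with webs.

\section{Affine functions and changes of coordinates}\label{S2}

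\subsection{Multivalued functions}
Let $(x,y)\in\C^{n-1}\times\C$ and $D=\{y=0\}$. Let $\Ol$ be the ring of holomorphic germs at $0$, and $\Oh$ the ring of series $\sum_{k\ge0}u_k(x)y^k$ whose coefficients are holomorphic on a common neighbourhood of $0$. A {\bf formal diffeomorphism} has components in $\Oh$, fixes $0$, has invertible linear part, and multiplies $y$ by a unit. For $R=\Ol$ or $\Oh$, put
$$\Nil_R=\bigoplus_{\alpha\in\C/\Z}y^\alpha R[1/y][\log y].$$
The monodromy $\tau$ acts on $\Nil_R$, with unipotent part $\exp(2\pi iN)$, where $N=\partial/\partial\log y$. A finite dimensional $\tau$-stable subspace is thus graded by $\alpha$ and stable under $N$. We write $H^\circ$ for the term of $H$ free of $\log y$, and likewise for forms. Then
\begin{equation}\label{E:log}
H=\sum_{k\ge0}\frac{\log^ky}{k!}(N^kH)^\circ,\qquad (dH)^\circ=dH^\circ+(NH)^\circ\frac{dy}{y}.
\end{equation}
The affine functions of a regular-singular structure have moderate growth, since their differentials do. They therefore belong to $\Nil_\Ol$ (see \cite{Del}).

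The first lemma is a version with parameters of \cite[Lemmas 3.1 and 3.2]{LL}.

\begin{lemma}\label{L:y}
Let $\lambda\in\C$ and $u,\ell\in R$, with $\ell=0$ unless $\lambda\in\Z_{\le0}$. Assume $u(0)\neq0$ if $\lambda\ne0$, and $\ell(0)\ne0$ if $\lambda=0$. Then there is $\varphi\in R$ such that, with $\log\tilde y=\log y+\varphi$,
$$y^\lambda u+\ell\log y=\tilde y^\lambda+\ell\log\tilde y.$$
\end{lemma}

\begin{proof}
We must solve $e^{\lambda\varphi}+y^{-\lambda}\ell\varphi=u$. For $\lambda=0$, this equation is linear. For $\lambda\ne0$, it reduces on $D$ to $e^{\lambda\varphi}=u$, and the implicit function theorem applies.
\end{proof}

\subsection{Displacing a chart}
If two charts $F,F'$ have the same monodromy, then $F'=F+dF(v)$ for a single-valued vector field $v$, which we call the {\bf displacement}. Since $\nabla dF=0$, we have
\begin{equation}\label{E:disp}
dF'=dF\circ(\id+\nabla v).
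\end{equation}
In the next lemma, $D$ is any germ of hypersurface at $0$. The proof uses Moser's path method \cite{Mos}.

\begin{lemma}\label{L:moser}
Assume that $v$ and $\nabla v$ are holomorphic, that $v(0)=0$, and that $\id+\nabla v$ is invertible at $0$. Assume also that, at smooth points of $D$, the field $v$ is tangent to $D$ and $\nabla v$ preserves $T_D$. Then $F'=F\circ\Phi$ for an automorphism $\Phi$ of $(\C^n,D,0)$.
\end{lemma}

\begin{proof}
Let $t$ run along a path from $0$ to $1$ in $\C$ avoiding the roots of $\det(\id+t\nabla v(0))$. The fields $\xi_t=-(\id+t\nabla v)^{-1}v$ are holomorphic on a fixed neighbourhood of $0$, vanish at $0$, and are tangent to $D$. Their flow $\phi_t$ thus consists of automorphisms of $(\C^n,D,0)$. For $F_t=F+t\,dF(v)$, formula \eqref{E:disp} gives $\partial_tF_t+dF_t(\xi_t)=0$. Hence $F_t\circ\phi_t=F$, and we take $\Phi=\phi_1^{-1}$.
\end{proof}

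\subsection{The affine bundle}\label{SS:bundle}
We return to $D=\{y=0\}$. Let $V(\nabla)$ be the meromorphic bundle $(\Ol\oplus T_X)[1/y]$ with the classical flat connection
$$\nabla(c,\xi)=(dc,\ \nabla\xi+c\,\id).$$
The horizontal sections of its dual are the pairs $(H,dH)$ with $H$ affine. The function $1$ corresponds to $\varepsilon(c,\xi)=c$, and a chart gives the horizontal trivialization $W(F)=\left(\begin{smallmatrix}1&0\\ F&dF\end{smallmatrix}\right)$.

Fix an integer $M\ge2$ larger than the pole order of the Christoffel symbols $\Gamma$. Let $\mathcal D_R$ be the group of diffeomorphisms $\Phi=\id+y^Mw$ with $w\in R^n$. For $\Phi\in\mathcal D_\Ol$ and $z\notin D$ near $0$, the segment $[z,\Phi(z)]$ avoids $D$. Continuing $F$ along it defines the chart $F\circ\Phi$. Let $v$ be its displacement from $F$. Then
$$\gamma_\nabla(\Phi):=W(F)^{-1}W(F\circ\Phi)=\begin{pmatrix}1&0\\ v&\id+\nabla v\end{pmatrix}$$
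is a horizontal isomorphism $V(\Phi^*\nabla)\to V(\nabla)$, and
\begin{equation}\label{E:cocycle}
\gamma_\nabla(\Phi\circ\Psi)=\gamma_\nabla(\Phi)\,\gamma_{\Phi^*\nabla}(\Psi).
\end{equation}

\begin{lemma}\label{L:exp}
The map $\Phi\mapsto v$ is a bijection $\mathcal D_\Ol\to y^M\Ol^n$. It is continuous in $(\Phi,\Gamma)$ for the $y$-adic topology, and extends to a bijection $\mathcal D_{\Oh}\to y^M\Oh^n$.
\end{lemma}

\begin{proof}
For $w\in\C^n$, the matrix $K(t)=dF(z)^{-1}dF(z+ty^Mw)$ satisfies
$$K'(t)=K(t)\cdot y^M\,\Gamma(z+ty^Mw)(w,\cdot),\qquad K(0)=\id.$$
By the choice of $M$, the coefficient of this linear equation is holomorphic in $(z,w,t)$ near $y=0$, and divisible by $y$. Hence $E(z,w)=\int_0^1K(t)w\,dt$ is holomorphic near $D\times\C^n$, and $E\equiv w$ modulo $y$. Moreover, $E$ modulo $y^k$ depends only on $\Gamma$ modulo $y^k$. Since $v(z)=y^ME(z,w(z))$, we conclude by the implicit function theorem.
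\end{proof}

By continuity, $\gamma_\nabla(\Phi)$ is still horizontal, and \eqref{E:cocycle} still holds, when $\Phi$ is formal.

\section{Local classification of regular-singular structures}\label{S3}

\begin{defn}\label{D:tri}
Fix $\rho\in\{1,\dots,n\}$, and name the coordinates $y$ and $x_j$, where $1\le j\le n$ and $j\ne\rho$. Take complex numbers $\mu_0,\dots,\mu_n$ with $\mu_j=0$ for $j<\rho$, and put $\lambda=\mu_\rho$. Take a strictly lower triangular matrix $\mathbf N=(N_{jk})_{0\le j,k\le n}$ such that $N_{jk}=0$ when $j<\rho$ or $\mu_j-\mu_k\notin\Z$. A {\bf triangular model} is a chart $G$ given by
$$(1,G_1,\dots,G_n)^{T}=y^{\mathbf N}\,(1,g_1,\dots,g_n)^{T},$$
where the $g_j$ are as follows.
\begin{itemize}
\item For $j<\rho$, $g_j=x_j$.
\item $g_\rho=y^\lambda+f(x_1,\dots,x_{\rho-1})$, with $f$ holomorphic, and $f=0$ unless $\lambda\in\Z_{>0}$. We require $\ell=N_{\rho0}+\sum_{0<k<\rho}N_{\rho k}x_k$ to be zero unless $\lambda\in\Z_{\le0}$, and $\ell(0)\ne0$ if $\lambda=0$.
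\item For $j>\rho$, $g_j=y^{\mu_j}(x_j+P_j)$. Here $P_j$ is a polynomial in $1/y$ whose coefficients are holomorphic functions of the $x_k$, $k<j$, the coefficient of degree zero being constant.
\end{itemize}
\end{defn}

With $y$ placed in position $\rho$, the Jacobian matrix of $G$ is triangular, and each diagonal entry is a power of $y$ times a unit. The monodromy of $G$ is affine. So $G$ does define a regular-singular structure, with no pole outside $y=0$.

Theorem \ref{T2}(1) is the case $R=\Ol$ of the next proposition, applied to the space of affine functions. The formal case will serve in Section \ref{S4}. Every $\tau$-stable subspace of $\Nil_R$ of dimension $n+1$ containing $1$ has a {\bf triangular basis} $G_0=1,G_1,\dots,G_n$. By this we mean that each $G_j$ lies in one summand of $\Nil_R$, and $NG_j\in\langle G_0,\dots,G_{j-1}\rangle$.

\begin{prop}\label{P:tri}
Let $1,G_1,\dots,G_n$ be a triangular basis with $dG_1\wedge\dots\wedge dG_n\ne0$. At every point $p$ outside a hypersurface of $D$, there are coordinates in $R$, centred at $p$, in which $G$ is a triangular model up to translation. In particular, $G$ converges in these coordinates.
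\end{prop}

\begin{proof}
The form $\Omega_j=dG_1\wedge\dots\wedge dG_j$ is killed by $N$. Hence $\Omega_j=y^{\kappa_j}\Theta_j$, where $\kappa_j\in\C$ and $\Theta_j$ is a logarithmic $j$-form with coefficients in $R$, inducing a non-zero section of $\Omega^j(\log D)|_D$. We take $p$ such that, for every $j$,
\begin{itemize}
\item[$(*)$] this section does not vanish at $p$, and its residue is either identically zero or non-zero at $p$.
\end{itemize}
Condition $(*)$ does not depend on the coordinates. Let $\mathbf N$ be the matrix of $N$ and $g_j=G_j^\circ$. By \eqref{E:log}, it suffices to normalize the $g_j$.

Let $\rho\le n$ be the largest index such that $G_1,\dots,G_{\rho-1}$ belong to $R$ and have generically independent differentials on $D$. By $(*)$ for $\rho-1$, we can subtract constants and take $x_j=G_j$, $j<\rho$, as part of a coordinate system containing $y$. Then $G_\rho=g_\rho+\ell\log y$, where $\ell=NG_\rho$ is affine in these $x_j$, and $\ell=0$ unless $g_\rho\in R[1/y]$. There are three cases.
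\begin{itemize}
\item If $g_\rho\notin R$, write $g_\rho=y^\lambda u$ with $\lambda\notin\Z_{\ge0}$, $u\in R$ and $u|_D\not\equiv0$.
\item If $g_\rho\in R$ and $\ell=0$, then $g_\rho|_D=f(x_1,\dots,x_{\rho-1})$ by maximality of $\rho$. As $\Omega_\rho\ne0$, we have $g_\rho=f+y^\lambda u$ with $\lambda\in\Z_{>0}$ and $u|_D\not\equiv0$.
\item If $g_\rho\in R$ and $\ell\ne0$, put $\lambda=0$ and $u=g_\rho$.
\end{itemize}
Up to sign, the residue of $\Theta_\rho$ is $dx_1\wedge\dots\wedge dx_{\rho-1}$ times $\lambda u|_D$ in the first two cases, and times $\ell$ in the third. By $(*)$, Lemma \ref{L:y} applies, and a change of $y$ gives $u=1$.

We now keep $y$ fixed. Let $j>\rho$, and assume that $g_1,\dots,g_{j-1}$ are normalized. Denote by $x'$ the variables $x_k$ with $k<j$, and by $dx'$ the exterior product of their differentials. Then $\Omega_{j-1}$ equals $dx'\wedge dy/y$ up to a unit and a power of $y$. Moreover, $G_j-g_j$ depends only on $(x',y)$, so $\Omega_j=\Omega_{j-1}\wedge dg_j$. Since $\Omega_j\ne0$, the expansion of $g_j$ in powers of $y$ has a first exponent $\mu_j$ whose coefficient is not a function of $x'$ alone. Thus
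$$g_j=y^{\mu_j}\bigl(P(x',1/y)+u\bigr),\qquad u\in R,$$
where $P$ is a polynomial in $1/y$ without term of degree zero. Up to a unit, $\Theta_j=dx'\wedge\frac{dy}{y}\wedge du$. By $(*)$, we can take $x_j=u-u(p)$ as the next coordinate. This normalizes $g_j$ and leaves the previous components unchanged.
\end{proof}

For $n=2$, the models with $\rho=2$ are the charts (1) and (2) of Theorem \ref{T1}, the value $k=1$ giving no pole. Those with $\rho=1$ are the charts (3), with $(c,a,b)=(N_{10},N_{20},N_{21})$.

\begin{rem}
The chart $G$ determines the normalizing coordinates up to countably many choices. Indeed, it determines $\rho$, the $x_j$ with $j<\rho$, and $\lambda,f,\ell$. Two choices of $y$ differ by a solution of $e^{\lambda\varphi}+y^{-\lambda}\ell\varphi=1$, and $y$ determines the other $x_j$. So the only continuous freedom left in the normal form is the choice of the chart, that is, of an element of $\Aff$.
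\end{rem}

\begin{rem}\label{R:special}
The chart $(xy,\ y^3+x^2y^2)$ has Jacobian $3y^3$, so it defines a regular-singular structure with smooth polar divisor. For every non-constant affine function, the level curve through $0$ has two branches. In a triangular model, $G_1$ is a function of a single coordinate. Hence Theorem \ref{T1} fails at this point.
\end{rem}

\section{Local classification of irregular structures}\label{S4}

\subsection{Formal models}
We use the generic formal decomposition of linear connections (see \cite{Mal} and \cite[\S II.5]{Sab}).

\begin{thm}[Malgrange]\label{T:mal}
Consider a flat meromorphic connection with poles on a smooth divisor $D$. Every point outside a nowhere dense analytic subset of $D$ has a neighbourhood $U\subset D$ over which there is a formal fundamental matrix $\widehat Hy^Le^Q$ of the following kind. For some $r\ge1$, the matrix $\widehat H$ is invertible over $\Ol(U)((y^{1/r}))$, the matrix $Q$ is diagonal with entries $q_j\in y^{-1/r}\Ol(U)[y^{-1/r}]$, and $L$ is constant and commutes with $Q$. The leading coefficient of each non-zero $q_i-q_j$ has no zero on $U$.
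\end{thm}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Apply Theorem \ref{T:mal} to the dual of $V(\nabla)$. The formal affine functions form a space of dimension $n+1$,
$$\widehat\A=\bigoplus_q\A_q,\qquad \A_q\subset e^q\Nil_{\Oh},\qquad \tau\A_q=\A_{\tau q},\qquad 1\in\A_0.$$
In each $\tau$-orbit of non-zero exponents, of length $k$ say, pick one $q$ and an eigenvector $H_q\in\A_q$ of $\tau^k$. Put $H_{\tau^jq}=\tau^jH_q$ for $0<j<k$. Each of these eigenvectors can be written
$$H_q=e^qy^{\alpha_q}u_q,\qquad u_q\in\Ol(U)[[y^{1/k}]],\quad u_q|_D\not\equiv0.$$
Away from the zeros of the $u_q|_D$, the function $a_q=\log H_q$ and the space $\A_q/H_q$ lie in $\Nil_{\Oh}$. Consider
$$\B=\A_0+\sum_{q\ne0}\bigl(\C a_q+\A_q/H_q\bigr).$$
It is $\tau$-stable, because $\tau$ permutes the lines $\C H_q$. Each $\A_q/H_q$ contains the constants, so $\dim\B\le n+1$. The differential of every affine function is a combination of differentials of elements of $\B$. Hence $\dim\B=n+1$, and Proposition \ref{P:tri} applies to any triangular basis $1,G_1,\dots,G_n$ of $\B$. The coefficients of the series $dG_j$ are meromorphic on $U$, so we only have to exclude a hypersurface of $U$.

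After a formal change of coordinates, $G$ is thus a triangular model, with convergent connection $\nabla_G$. Let $\nabla_0$ be the expression of $\nabla$ in these coordinates. We have $\nabla_0db=0$ for $b\in\A_0$. For $b\in\A_q/H_q$, the functions $e^{a_q}$ and $be^{a_q}$ are affine, which gives
$$\nabla_0da_q=-da_q\otimes da_q,\qquad \nabla_0db=-da_q\otimes db-db\otimes da_q.$$
So the tensor $\nabla_0-\nabla_G$ has constant coefficients in the chart $G$. In particular, $\nabla_0$ converges. These constants define a product on $\C^n$. It is commutative and associative because $\nabla_0$ is torsion-free and flat. It is invariant under the linear monodromy because $\nabla_0-\nabla_G$ is single-valued. Finally, $F=\sum_{k\ge1}G^k/k!$ satisfies $dF=\exp(G)\,dG$ and $\nabla_0dF=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $n=2$, and assume that $\nabla$ is not regular-singular, so that, say, $q_1\ne0$.

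Suppose first that $\tau q_1=q_1$, and take $G_1=a_{q_1}$. Take $G_2\in\A_0$ if $q_2=0$, take $G_2\in\A_{q_1}/H_{q_1}$ if $q_2=q_1$, and take $G_2=a_{q_2}$ otherwise. In each case $G_1$ has a pole, and $NG_1$ and $NG_2$ are constant. Proposition \ref{P:tri} gives $G=(Y,Z)$, whence the charts (4), (5) and (6) respectively.

Otherwise, $\tau$ exchanges $q_1$ and $q_2$. Write $a_{q_1}=G_1+G_2$, where $G_1$ is odd in $y^{1/2}$ and $G_2\in\Oh[1/y]+\C\log y$. Then $a_{q_2}=G_2-G_1$ up to a constant, and $G_1$ has a pole. We get $G=(y^{-m/2},Z)$, whence the chart (7).
\end{proof}

\subsection{Stokes transformations}
Keep the model $\nabla_0$ just constructed, and put $V_0=V(\nabla_0)$. Its formal affine functions involve only convergent series, and we still denote their space by $\widehat\A=\bigoplus\A_q$.

A {\bf marked structure} is a pair $(\nabla,\hat\Phi)$, where $\hat\Phi$ is a formal diffeomorphism and $\nabla=\hat\Phi^*\nabla_0$ converges. Two of them are isomorphic when $\hat\Phi^{-1}\circ\hat\Phi'$ converges. A {\bf marked connection} is a germ $V$ of flat meromorphic connection with poles on $D$, together with a formal horizontal isomorphism $\hat\gamma:V\to V_0$. Two of them are isomorphic when $\hat\gamma^{-1}\hat\gamma'$ converges. The next statement reduces our problem to a linear one.

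\begin{prop}\label{P:linear}
Isomorphism classes of marked structures are in natural bijection with isomorphism classes of marked connections $(V,\hat\gamma)$ such that $\varepsilon\circ\hat\gamma$ converges.
\end{prop}

\begin{proof}
All marked structures have the same pole order, so one integer $M$ as in Section \ref{SS:bundle} serves for all. Composing $\hat\Phi$ with the inverse of its truncation, we may assume $\hat\Phi\in\mathcal D_{\Oh}$. We then associate to $(\nabla,\hat\Phi)$ the pair $(V(\nabla),\gamma_{\nabla_0}(\hat\Phi))$. By \eqref{E:cocycle}, this is well defined on isomorphism classes.

Suppose that $\hat\Phi$ and $\hat\Phi'$, with displacements $\hat v$ and $\hat v'$, have the same image. Then $\gamma_{\nabla_0}(\hat\Phi)^{-1}\gamma_{\nabla_0}(\hat\Phi')$ converges. Its first column is $(1,u)$, where $u=(\id+\nabla_0\hat v)^{-1}(\hat v'-\hat v)$, so $u\in y^M\Ol^n$. By Lemma \ref{L:exp}, $u$ is the displacement of some $\Psi\in\mathcal D_\Ol$ with respect to $\nabla$. By \eqref{E:cocycle}, $\hat\Phi\circ\Psi$ and $\hat\Phi'$ have the same displacement, so they are equal. This proves injectivity.

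Now let $(V,\hat\gamma)$ be such that $\varepsilon\circ\hat\gamma$ converges. Truncate the formal section $\hat\gamma^{-1}(1,0)$ at a high order, and divide the result by its image under $\varepsilon\circ\hat\gamma$. We obtain a convergent section $s$ of $V$ with $\hat\gamma(s)=(1,\hat v)$ and $\hat v\in y^M\Oh^n$. Let $\hat\Phi\in\mathcal D_{\Oh}$ have displacement $\hat v$. The convergent map
$$h:(\Ol\oplus T_X)[1/y]\to V,\qquad h(c,\xi)=cs+\nabla^V_\xi s,$$
satisfies $\hat\gamma h=\gamma_{\nabla_0}(\hat\Phi)$. Hence $h$ is an isomorphism, and it pulls the connection of $V$ back to that of $V(\hat\Phi^*\nabla_0)$. So $\hat\Phi^*\nabla_0$ converges, and its image is $(V,\hat\gamma)$.
\end{proof}

A {\bf Stokes collection} is a family $(S_\theta)_{\theta\in[0,2\pi)}$ of automorphisms of $\widehat\A$ such that $(S_\theta-\id)\A_q\subset\bigoplus\A_{q'}$. The sum is over those $q'\neq q$ for which the leading term of $(q'-q)(0,y)$ is real and negative on the ray $\arg y=\theta$. Only finitely many $\theta$ contribute. The linear classification is the following.

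\begin{thm}[Malgrange, Sibuya]\label{T:stokes}
Isomorphism classes of marked connections are in bijection with Stokes collections. The $S_\theta$ are the transposed transitions between horizontal isomorphisms $V\to V_0$ asymptotic to $\hat\gamma$, defined for $x$ near $0$ on sectors covering a punctured $y$-disc. On $x=0$, these isomorphisms are the multisums of $\hat\gamma$.
\end{thm}

For one variable, see \cite{Sib,LR}. Restriction to $x=0$ is bijective on classes of marked connections by \cite[\S II.6]{Sab}. This is stated there without ramification. The ramified case follows by taking Galois invariants, since marked connections have no non-trivial automorphism.

\begin{proof}[Proof of Theorem \ref{T2}(3)]
We claim that $\varepsilon\circ\hat\gamma$ converges if, and only if, every $S_\theta$ fixes the function $1$, that is, acts on charts by an element of $\Aff$. Suppose it converges. Its multisums on $x=0$ then all equal its sum, so the transitions fix $\varepsilon$. Conversely, suppose the transitions fix $\varepsilon$. The composites of $\varepsilon$ with the sectorial isomorphisms then glue to a single-valued section asymptotic to $\varepsilon\circ\hat\gamma$. This section is meromorphic, which proves the claim.

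By Proposition \ref{P:linear}, it remains to count. Take a graded basis of $\widehat\A$ starting with $1$. A Stokes collection has $\sum_{i,j=0}^n\deg(q_i-q_j)$ free coefficients, and the conditions $S_\theta(1)=1$ set $\sum_j\deg q_j$ of them equal to zero. This leaves $\iota$ coefficients.
\end{proof}

\section{Logarithmic structures at non-generic points}\label{S5}

\subsection{Normal crossings}
Let $D=\{y_1\cdots y_r=0\}$, with branches $D_i=\{y_i=0\}$. We put $N_i=\partial/\partial\log y_i$, and $H^\circ$ now denotes the term free of all logarithms. We use the resonant normal form of Yoshida and Takano \cite{YT}, stated in terms of solutions.

\begin{thm}\label{T:YT}
Consider a flat connection with logarithmic poles along $D$. Let $e$ be a vector in the fibre at $0$, lying in the joint generalized eigenspace of the residues for the eigenvalues $(-\mu_1,\dots,-\mu_r)$. Then there is a horizontal section $y_1^{\mu_1}\cdots y_r^{\mu_r}s$, where $s$ is a polynomial in the $\log y_i$ with holomorphic coefficients and $s^\circ(0)=e$.
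\end{thm}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the residues.} The field $\Gamma_{ab}=\nabla_{\partial_a}\partial_b$ has at most a simple pole along $D_a$ if $a\le r$, and no other pole. By symmetry, it is holomorphic unless $a=b\le r$. So the residue along $D_i$ is $R_i=dy_i\otimes v_i$, with $v_i=y_i\Gamma_{ii}|_{D_i}\not\equiv0$ (compare \cite[Lemma A.10]{dBP}).

Let $\Gamma_a$ be the matrix with columns $\Gamma_{ab}$. For $a\ne i$, flatness gives $\partial_aR_i+[\Gamma_a,R_i]=0$ on $D_i$. Applying this to $\partial_b$, $b\ne i$, we get $dy_i(\Gamma_{ab})=0$ on $D_i$. At the origin, we therefore have
$$dy_i\circ R_j=\delta_{ij}(\lambda_i-1)\,dy_i.$$
The transposed residues take values in the span of the $dy_i$. We can thus complete $dy_1,\dots,dy_r$ to a basis by covectors of the joint generalized kernel.

Put $\chi_a=y_a^{\lambda_a-1}$ for $a\le r$, and $\chi_a=1$ for $a>r$. Theorem \ref{T:YT}, applied to the cotangent bundle, gives a chart $F$ such that
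\begin{equation}\label{E:basis}
dF_a\in\chi_a\,\Omega^1[\log y_1,\dots,\log y_r],\qquad (dF_a)^\circ=\chi_a\eta_a,
\end{equation}
where $(\eta_a)$ is a holomorphic coframe and $\eta_a(0)=dy_a$ for $a\le r$.

If $\lambda_i\notin\Z$, then $dF_i$ is the only form of this basis with its monodromy character, so it has no logarithm. Integrating, we may take $F_i=y_i^{\lambda_i}\cdot\text{unit}$. The other $F_a$ and the constants span the space $\mathcal U$ of affine functions with unipotent monodromy.

\emph{Step 2: affine functions vanishing on a branch.} Elements of $\mathcal U$ are polynomials in the logarithms with meromorphic coefficients. Let $\mathcal U_i$ consist of those whose coefficients all vanish along $D_i$. It is stable under every $N_j$.

Expand $H\in\mathcal U$ as $\sum_ky_i^kP_k(\log y_i)$. If $dH$ has no pole along $D_i$, then $kP_k+P_k'=0$ for $k\le0$. So $P_k=0$ for $k<0$ and $P_0'=0$, which gives $N_iH\in\mathcal U_i$. In particular,
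\begin{equation}\label{E:Ni}
N_iF_a\in\mathcal U_i\qquad\text{unless } a=i\in I_-.
\end{equation}

Let $H=c_0+\sum c_aF_a\in\mathcal U_i$. The form $(dH)^\circ=\sum c_a\chi_a\eta_a$ has no pole along $D_i$, and its pull-back to $D_i$ is zero. The $\eta_a$ with $a\ne i$ pull back to a coframe of $D_i$. We distinguish three cases.
\begin{itemize}
\item If $i\notin I_+$, then $c_i=0$, hence all the $c_a$ vanish. So $\mathcal U_i=0$.
\item If $\lambda_i\in\Z_{\ge2}$, then $c_a=0$ for $a\ne0,i$. By \eqref{E:basis}, $F_i$ belongs to $\mathcal U_i$ after subtracting a constant. So $\mathcal U_i=\C F_i$.
\item If $\lambda_i=1$, write $\eta_i=\sum_{a\ne i}h_a\eta_a$ on $D_i$, with $h_a(0)=0$. Then $c_a\chi_a=-c_ih_a$ for $a\ne0,i$. So $c_i$ determines $H$, and such a $c_a$ is zero unless $\chi_a$ is holomorphic and vanishes at $0$. Moreover, $\mathcal U_i\ne0$. Otherwise $N_i=0$ by \eqref{E:Ni}, so $dF$ would be a holomorphic coframe at a generic point of $D_i$, and $D_i$ would not be a pole. We replace $F_i$ by the element of $\mathcal U_i$ with $c_i=1$, which preserves \eqref{E:basis}.
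\end{itemize}
Thus $\mathcal U_i=\C F_i$ for every $i\in I_+$. The nilpotent operators $N_j$ vanish on this line, so $F_i=y_i^{\lambda_i}\cdot\text{unit}$.

\emph{Step 3: the logarithms.} By \eqref{E:Ni}, $N_i=0$ if $\lambda_i\notin\Z$. For $i\in I_+$, we have $N_iF=F_iw_i$ with $w_i$ as in the statement. For $i\in I_-$, we have $N_iF=\ell_ie_i$, where $\ell_i=N_iF_i\in\mathcal U$.

By \eqref{E:basis}, $d\ell_i$ has no pole along $D_j$ for $j\ne i$. So $\ell_i$ does not involve $F_j$ for $j\in I_-\setminus\{i\}$. It does not involve $F_i$ either, because $N_i$ is nilpotent. It follows that $N_j\ell_i=0$ for $j\in I_-$. For $j\in I_+$, we have $N_j\ell_i=N_iN_jF_i\in\C\, N_iF_j=0$, that is, $d\ell_i(w_j)=0$. Hence all the products $N_iN_j$ vanish, and
$$F=F^\circ+\sum_{i\in I_+}F_iw_i\log y_i+\sum_{i\in I_-}\ell_i(F^\circ)\,e_i\log y_i.$$

\emph{Step 4: the coordinates.} Differentiate this formula and compare with \eqref{E:basis}. For $a\in I_0$, the form $\eta_a-dF_a^\circ$ is a holomorphic combination of the $dy_i$. So these $F_a^\circ$ are holomorphic and complete the $y_i$ to a coordinate system. For $a\in I_-$, the form $y_a^{\lambda_a-1}\eta_a-dF_a^\circ-\ell_a\,dy_a/y_a$ is holomorphic. So $F_a^\circ=y_a^{\lambda_a}u_a$ with $u_a$ holomorphic; moreover $u_a(0)\ne0$ if $\lambda_a<0$, and $\ell_a(0)\ne0$ if $\lambda_a=0$.

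For $i\le r$ not in $I_-$, multiply $y_i$ by a unit so that $F_i=y_i^{\lambda_i}$. This adds to each $F_a^\circ$ an element of the ideal $(y_1,\dots,y_r)$, so the above properties persist. Next, subtract constants and set $x_a=F_a^\circ$ for $a\in I_0$. Finally, apply Lemma \ref{L:y} to $y_a$ for each $a\in I_-$. This does not affect the other components, and gives the announced chart.

\emph{Step 5: the converse.} Put $\ell_i=z_i$ for $i\in I_+$, and $w_i=e_i$ for $i\in I_-$. Then $d\ell_i(w_j)=0$ for all $i,j\in I_+\cup I_-$, so that
$$dF=\Bigl(\id+\sum_i\log y_i\;w_i\otimes d\ell_i\Bigr)\Bigl(dz+\sum_i\ell_iw_i\frac{dy_i}{y_i}\Bigr).$$
The last factor has components $\chi_a\eta_a$, where $(\eta_a)$ is a holomorphic coframe. In this coframe, the entries of the connection matrix are constant combinations of the forms $d\chi_a/\chi_a$, and of the forms $(\chi_b/\chi_a)\,dy_i/y_i$ with $a\in I_-\cup I_0$ and $b\in I_+\cup I_0$. All of them are logarithmic.
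\end{proof}

\subsection{Arbitrary singularities}

\begin{thm}\label{T:torelli}
Let $\nabla,\nabla'$ be logarithmic affine structures on $(\C^n,0)$ with the same polar divisor $D$ and the same exponents. Let $F,F'$ be charts which correspond under an isomorphism of decorated monodromies. Then the displacement $v$ from $F$ to $F'$ is holomorphic and tangent to $D$. If $v(0)=0$, then $F'=F\circ\Phi$ for an automorphism $\Phi$ of $(\C^n,D,0)$.
\end{thm}

\begin{proof}
Work first at a smooth point of $D$, with exponent $\lambda$. Applying the same affine map to $F$ and $F'$ does not change $v$. By Theorem \ref{T3}, we may thus assume that $F$ is
$$(y^\lambda,\ x),\qquad (y^\lambda,\ x+wy^\lambda\log y)\qquad\text{or}\qquad(y^\lambda+\ell(x)\log y,\ x),$$
according as $\lambda\notin\Z$, $\lambda\in\Z_{>0}$ or $\lambda\in\Z_{\le0}$. In each case $(dF)^\circ=(y^{\lambda-1}\eta_1,\eta_2,\dots,\eta_n)$, where $(\eta_a)$ is a holomorphic coframe and $\eta_1$ is a multiple of $dy$.

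Say that an affine function $H$ is of type I if $H^\circ\in y^\lambda\Ol$ and $(dH)^\circ\in y^\lambda\Omega^1(\log D)$, and of type II if $H^\circ$ and $(dH)^\circ$ are holomorphic. The following facts can be read on the three models, for any choice of the equation $y$.
\begin{itemize}
\item If $\lambda\notin\Z$, then $H$ is of type I when $\tau H=e^{2\pi i\lambda}H$, and of type II when $\tau H=H$.
\item If $\lambda\in\Z_{>0}$, then every $H$ is of type II, and those which tend to zero along $D$ are of type I.
\item If $\lambda\in\Z_{\le0}$, then every $H$ is of type I, and the bounded ones are of type II.
\end{itemize}
They hold for $\nabla'$ as well. As the monodromies and the decorations correspond, $F'_1$ is of type I and $F_2',\dots,F'_n$ are of type II, like the components of $F$. Since $v$ is single-valued,
$$(dF)^\circ(v)=(F')^\circ-F^\circ,\qquad (dF)^\circ\circ(\id+\nabla v)=(dF')^\circ.$$
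Hence $v$ and $\nabla v$ are holomorphic, $\eta_1(v)\in y\Ol$, and $\eta_1\circ(\id+\nabla v)\in y\,\Omega^1(\log D)$. So $v$ is tangent to $D$, and $\nabla v$ preserves $T_D$. Exchanging the two structures shows that $(\id+\nabla v)^{-1}=(dF')^{-1}dF$ is holomorphic too.

The singular locus of $D$ has codimension at least two in $\C^n$. By Hartogs' theorem, $v$, $\nabla v$ and $(\id+\nabla v)^{-1}$ extend across it. We conclude by Lemma \ref{L:moser}.
\end{proof}

Conversely, an isomorphism of structures matches the exponents and the decorated monodromies, with $v=0$. This gives a criterion for isomorphism at every point of every polar divisor. If $v(0)\ne0$, then rectifying $v$ exhibits $D$ as a product. Theorem \ref{T4} follows.

\section{Parallelizable webs}\label{S6}

The Riccati foliation attached to a parallelizable web is always regular-singular \cite[Theorem 4.2]{LL}. It is asked after \cite[Proposition 2.1]{LL} whether a regular-singular Riccati foliation forces the connection to be regular-singular. It does not: the irregular chart $(e^{1/y},xe^{1/y})$ defines the holomorphic pencil $y^2dx-(x+t)dy=0$. Hexagonal webs with irregular behaviour had already been noticed by Mar\'in (see \cite[Example 6]{Hen}).

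To handle such webs, we use the operator $L_a\beta=y^{m+1}\beta'+(ay^m-m)\beta$. It satisfies
\begin{equation}\label{E:La}
d\bigl(e^{y^{-m}}y^a\beta\bigr)=e^{y^{-m}}y^{a-m-1}\,L_a\beta\;dy.
\end{equation}

\begin{lemma}\label{L:poly}
For every $u\in\C\{y\}$, there is $\beta\in y\,\C\{y\}$ such that $u-L_a\beta$ is a polynomial.
\end{lemma}

\begin{proof}
We look for $\beta=\sum_{k\ge K}\beta_ky^k$, with $K>|a|$. It suffices to solve
$$\beta_k=\frac{u_{k+m}+m\beta_{k+m}}{k+a},\qquad k\ge K.$$
Fix $\delta>0$ smaller than the radius of convergence of $u$. For the norm $\sum|\beta_k|\delta^k$, the right-hand side has Lipschitz constant at most $m\delta^{-m}/(K-|a|)$. It is a contraction for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Near a generic point of the discriminant $\Delta=\{y=0\}$, the slopes of the web $\W$ are meromorphic in $(x,y^{1/r})$ for some $r$. Define three of its foliations by meromorphic forms with $\sigma_1+\sigma_2+\sigma_3=0$. By genericity, these forms have no pole, and $\sigma_1\wedge\sigma_2$ has no zero, outside $\Delta$. Since $\W$ is parallelizable, the differentials of the affine functions are spanned by $h\sigma_1$ and $h\sigma_2$ for a multivalued function $h$, and each foliation of $\W$ is the kernel of one of them.

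The equations $d(h\sigma_1)=d(h\sigma_2)=0$ show that the closed form $dh/h$ is meromorphic in $(x,y^{1/r})$. Hence $h=e^qy^{\alpha_0}\cdot\text{unit}$, where $q$ is a polar part in $y^{1/r}$. The monodromy preserves $\langle h\sigma_1,h\sigma_2\rangle$, so $q$ is single-valued. Its $r$-th power acts on this space by a scalar. There is therefore a basis of eigenforms
$$\omega_j=e^qy^{\alpha_j}\zeta_j\quad(j=1,2),\qquad \alpha_1-\alpha_2\in\Q,$$
with $\zeta_j$ holomorphic and not divisible by $y$.

\emph{First case: $q=0$.} If the structure has no pole, we get $dx+t\,dy$, which is of type (2). Otherwise it is regular-singular, and has one of the charts (1)--(3) of Theorem \ref{T1}. The linear monodromy is semisimple, so $b=0$. The chart (1) gives the pencil (1). The chart (3) gives
$$y^{-\mu}d(G_2+tG_1)=dx+\Bigl(\frac{\mu}{y}x+B(y)+ty^{\lambda-1-\mu}(\lambda+cy^{-\lambda})\Bigr)dy,$$
with $B$ a Laurent polynomial. The chart (2) gives the same pencil with $\mu=0$ and $B=0$. Here $\nu=\lambda-1-\mu$ is rational, because $\alpha_1-\alpha_2$ is. Rescaling $y$ and $t$, we obtain the pencil (2).

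\emph{Second case: $q\ne0$.} At a generic point, $q=y^{-m}\cdot\text{unit}$ and $\zeta_1$ does not vanish. The leading term of $d\omega_1=0$ shows that $dy\wedge\zeta_1$ vanishes on $\Delta$. So $\Delta$ is a leaf of $\ker\zeta_1$, and we can take $y$ to be a first integral. Then $\omega_1$, being closed, depends only on $y$. After a change of $y$,
$$\omega_1=e^{y^{-m}}y^{a-m-1}u(y)\,dy,\qquad u(0)\ne0.$$
Write $u=U+L_a\beta$ as in Lemma \ref{L:poly}, so that $U(0)=u(0)$. Consider the one-dimensional chart $\int\omega_1$ and the displacement $v=-y^{m+1}(\beta/u)\,\partial_y$. By \eqref{E:La} and \eqref{E:disp}, we have $1+\nabla v=U/u$. Lemma \ref{L:moser} gives a change of $y$ which replaces $u$ by $U$. We rescale $\omega_1$ so that $U(0)=1$.

Now $\omega_2=e^{y^{-m}}y^\alpha(A_1\,dx+A_2\,dy)$ with $A_1,A_2\in\Ol[1/y]$. Since $\omega_1\wedge\omega_2$ has no zero outside $\Delta$, we can choose $\alpha$ so that $A_1$ is a unit. Take $\int_0^xA_1\,dx$ as the new coordinate $x$. A closed multiple of $dy$ depends only on $y$, so
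$$\omega_2=d\bigl(e^{y^{-m}}y^\alpha x\bigr)+e^{y^{-m}}y^\alpha B(y)\,dy$$
with $B$ meromorphic. By \eqref{E:La}, taking $x+\beta(y)$ as a new coordinate subtracts $y^{-m-1}L_\alpha\beta$ from $B$. By Lemma \ref{L:poly}, we can thus make $B$ a Laurent polynomial. Then $\omega_2+t\omega_1=0$ is the pencil (3), with $\nu=a-m-1-\alpha\in\Q$.

Conversely, the three pencils have the integrating factors $1$, $y^\alpha$ and $y^\alpha e^{y^{-m}}$ respectively. These do not depend on $t$, so the pencils are parallelizable.
\end{proof}

\end{document}
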